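\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\Theta}
\newcommand{\PO}{\mathsf{PO}}
\newcommand{\OO}{\mathsf O}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
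\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Root versus root collar lemmas]{Root versus root collar lemmas for positive representations in $\PO(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all pairs of roots for which $\T$-positive surface group representations into $\PO(p,q)$ satisfy a root versus root collar lemma. For these pairs, the root length of a curve is at least the logarithm of the inverse of the root length of any curve crossing it, up to an additive constant. For every other pair, the two lengths can tend to zero together.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a hyperbolic surface, a closed geodesic that crosses a short one must be long \cite{Keen}. For a representation into a Lie group of higher rank the length of a curve is a vector, and one can ask which of its components obey such a constraint. Lee--Zhang proved the first collar lemma of this kind, for Hitchin representations \cite{LZ}, and Burger--Pozzetti treated maximal representations \cite{BuP}. Beyrer--Pozzetti proved one for the $\T$-positive representations of Guichard--Wienhard into $\PO(p,q)$, and used it to show that these form connected components of the character variety \cite{BP}. Beyrer--Guichard--Labourie--Pozzetti--Wienhard extended both results to every group with a positive structure \cite{BGLPW}; see \cite{FTWZ} for real closed fields.

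Let $\G$ be the fundamental group of a closed orientable surface of genus at least two, and let $2\le p\le q$. We write $\ell_1\ge\dots\ge\ell_p\ge0$ for the logarithms of the moduli of the $p$ largest eigenvalues of an element of $\PO(p,q)$, and $\alpha_k=\ell_k-\ell_{k+1}$. Two elements of $\G$ are \emph{linked} if their axes cross. The collar lemma of \cite[Section 5]{BP} says that, for $\rho:\G\to\PO(p,q)$ $\T$-positive, $g,h$ linked and $k<p$,
\begin{equation}\label{e.old}
\bigl(e^{2(\ell_1+\dots+\ell_k)(\rho(g))}-1\bigr)\bigl(e^{\alpha_k(\rho(h))}-1\bigr)>1 .
\end{equation}
Here, and in all the results just quoted, one of the two lengths is given by a dominant weight, so it is comparable to the norm of the whole length vector. This asymmetry has been regarded as unavoidable, because in $\mathsf{PSL}(3,\R)$ two linked elements can both have a small first simple root \cite[Section 7]{BP21}. We show that the weight can be replaced by a root, provided that the two roots together involve enough simple roots, and we find the exact threshold.

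\subsection*{Collar lemmas for pairs of roots}
By a \emph{root} we mean one of the following linear forms, where $1\le a<b\le p$, or $a\le p$ in the case of $\ell_a$:
\begin{itemize}
\item a \emph{difference root} $\ell_a-\ell_b$, of rank $b-a$;
\item a \emph{sum root} $\ell_a$ or $\ell_a+\ell_b$, of rank $p-a+1$.
\end{itemize}
We call $a$ the \emph{first index} of the root. If $p<q$ these are the positive restricted roots of $\PO(p,q)$, and the rank is the number of simple roots in the support. A pair of roots $(\beta,\beta')$ is \emph{admissible} if
\[
\rk\beta+\rk\beta'\ \ge\ \begin{cases}p+2&\text{if both are sum roots,}\\ p+1&\text{otherwise.}\end{cases}
\]

\begin{thmA}\label{t.A}
There is a constant $C=C(p,q)$ such that, for every admissible pair $(\beta,\beta')$, every $\T$-positive representation $\rho:\G\to\PO(p,q)$ and every linked pair $g,h\in\G$,
\[
\beta(\rho(g))\ \ge\ \log\frac1{\beta'(\rho(h))}-C .
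\]
\end{thmA}

The pair $(\ell_1,\alpha_k)$ is admissible, so as $\alpha_k(\rho(h))\to0$ Theorem~\ref{t.A} strengthens \eqref{e.old}, with twice the rate of growth. Its main content, however, concerns roots of rank less than $p$. Such a root can be small on an arbitrarily long element, so inequalities involving a weight say nothing about two of them. For example $\ell_i$ and $\ell_j$ satisfy a collar lemma as soon as $i+j\le p$, and in $\PO(3,q)$ the root $\ell_1-\ell_3$ satisfies a collar lemma with itself. A curve that is primitive and not simple has two linked representatives in $\G$, so we obtain:

\begin{cor}
If $(\beta,\beta)$ is admissible, there is $\e_0=\e_0(p,q)>0$ such that, for every $\T$-positive representation, the primitive closed geodesics of $\beta$-length less than $\e_0$ are simple and pairwise disjoint.
\end{cor}

\subsection*{Optimality}
Neither the range of pairs nor the uniform coefficient of the logarithm in Theorem~\ref{t.A} can be improved.

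\begin{thmA}\label{t.B}
There is a linked pair $g,h\in\G$ with the following properties.
\begin{enumerate}
\item If $(\beta,\beta')$ is not admissible, there are $\T$-positive representations $\rho_n$ with $\beta(\rho_n(g))\to0$ and $\beta'(\rho_n(h))\to0$.
\item For the admissible pairs $(\beta,\beta')=(\ell_a,\ell_j-\ell_{j+a})$, there are $\T$-positive representations $\rho_n$ with $\beta'(\rho_n(h))\to0$ and
$\beta(\rho_n(g))=\log\bigl(1/\beta'(\rho_n(h))\bigr)+O(1)$.
\end{enumerate}
\end{thmA}

In particular no two simple roots satisfy a collar lemma, as was expected in \cite{BP}. The two theorems also settle the question for all nonnegative combinations of simple roots with connected support, since each is comparable to a root. We do not treat disconnected supports, and our constant $C$ is not explicit.

\subsection*{Strategy and relation with earlier work}
We argue by induction on $p$. In the first step we pass to the Levi factor $\SO(p-1,q-1)$. This removes the top eigenvalue of $h$, and we show that the eigenvalues of $g$ interlace up to a bounded error. The model is the interlacing theorem for totally positive matrices \cite{Pin}, but here minors have no definite sign and a different proof is needed. After finitely many reductions, $\beta'$ measures the spread of the top $m$ eigenvalues of $h$. In the second step we regard $h$ as a Markov operator on the eigenspaces of $g$, with $m$ almost invariant states. An estimate in the spirit of Birkhoff \cite{Bir} shows that close eigenvalues of $g$ cannot be shared by two states, and the signature of the quadratic form bounds the number of remaining states.

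We use the structure theory of \cite{GW,GW2,GLW}, and both the positivity of cross ratios and the collar inequality of \cite{BGLPW}; the latter handles the case in which the whole of $h$ is short. Projections to Levi factors and the associated hybrid flags already appear in \cite{BP,BGLPW}. The examples of Theorem~\ref{t.B} use Schottky groups as in \cite{BT} and doubling as in \cite{LM}.

\section{Preliminaries}

\subsection{The positive structure}
We decompose $V=\R^{p+q}$ into \emph{blocks}, listed from the highest to the lowest:
\[
V=V_1\oplus\dots\oplus V_{p-1}\oplus V_0\oplus V_{1-p}\oplus\dots\oplus V_{-1}.
\]
Here $V_k=\R e_k$ for $k\neq0$, and $V_0$ carries a quadratic form $Q_0$ of signature $(1,q-p+1)$, with polarization $B_0$ and closed future cone $\cK_0$. We write $P_k$ for the projection to $V_k$ and $u_k$ for the components of a vector $u$. Up to sign, the form of signature $(p,q)$ is
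\[
Q(u)=\sum_{k=1}^{p-1}(-1)^{k-1}u_ku_{-k}+(-1)^{p-1}Q_0(u_0),\qquad \la u,u\ra=2Q(u).
\]
A \emph{flag} $z=(z^1\subset\dots\subset z^{p-1})$ consists of isotropic subspaces with $\dim z^k=k$. The standard flags are $\sZ^k=\la e_1,\dots,e_k\ra$ and $\sX^k=\la e_{-1},\dots,e_{-k}\ra$. The semigroup $U^{\ge0}$ is generated by the isometries
\begin{align*}
E_k(s)&:\ u_k\mapsto u_k+su_{k+1},\quad u_{-k-1}\mapsto u_{-k-1}+su_{-k},\\
E_{p-1}(v)&:\ u_{p-1}\mapsto u_{p-1}+2B_0(v,u_0)+Q_0(v)u_{1-p},\quad u_0\mapsto u_0+u_{1-p}v,
\end{align*}
with $k\le p-2$, $s\ge0$ and $v\in\cK_0$. Its interior in the unipotent radical $U$ of the stabilizer of $\sZ$ is $U^{>0}$. Let $\tau$ exchange $e_k$ with $e_{-k}$ and fix $V_0$, and put $U_-=\tau U\tau$. Let $\sigma$ act by $(-1)^{k-1}$ on $V_{\pm k}$ and by $(-1)^{p-1}$ on $V_0$.

A tuple of flags is \emph{positive} if it is an $\OO(p,q)$-translate of a tuple $(\sX,u_1\sX,u_1u_2\sX,\dots,\sZ)$ with $u_i\in U^{>0}$. A representation of $\G$ is \emph{$\T$-positive} if it has an equivariant boundary map taking cyclically ordered tuples to positive tuples. It is then Anosov, and its Anosov boundary map is positive \cite{GLW}. For $p=q$ this is Lusztig positivity \cite[Appendix A]{BP}.

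We use the following facts from \cite{GW,GLW} without further mention.
\begin{itemize}
\item $U^{\ge0}U^{>0}U^{\ge0}=U^{>0}$. The set $D=U^{>0}\sX=U_-^{>0}\sZ$ is a connected component of the set of flags transverse to $\sX$ and $\sZ$. Its translates are called \emph{diamonds}. The \emph{opposite} diamond is $D^\vee=\sigma D$, and every flag of $D$ is transverse to every flag of $\ov{D^\vee}$.
\item Positivity is preserved by dihedral permutations, by passing to subtuples, and by deformations through pairwise transverse tuples.
\item Two consecutive flags of a positive tuple are the extremities of a unique diamond whose opposite contains the other flags. Inserting a flag of this diamond preserves positivity. The closure of such a diamond lies in the opposite of any other one with distinct extremities.
\end{itemize}
On $D$ we write $z<z'$ if $(\sX,z,z',\sZ)$ is positive, and we transport this order to $D^\vee$ by $\sigma$. The order is transitive, it is preserved by $U^{\ge0}$ and $U_-^{\ge0}$, and it is reversed by $\tau$.

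Let $L=\R_{>0}^{p-1}\times\SO_0(V_0)$ be the identity component of the stabilizer of $(\sX,\sZ)$, and set $G^{>0}=U_-^{>0}LU^{>0}$. An element $g$ is \emph{proximal} if $\alpha_k(g)>0$ for all $k<p$; it then has an attracting flag $g_+$ and a repelling flag $g_-$.

\begin{thm}[{\cite[Section 1]{GW2}}]\label{t.GW}
The set $G^{>0}$ is stable under multiplication by $L$, $U^{\ge0}$ and $U_-^{\ge0}$. Every $g\in G^{>0}$ is proximal, and $(g_-,\sZ,g\sZ,g_+)$ is positive.
\end{thm}

Since $g\ov D\subset D$ and $g^{-1}\ov{D^\vee}\subset D^\vee$, we have $g_+\in D$ and $g_-\in D^\vee$. Moreover $g$ preserves the diamond $D_g$ with extremities $g_\pm$ that contains $\sZ$. So we can conjugate $(g_-,g_+,D_g)$ to $(\sX,\sZ,D)$, and then $g\in L$. We call the resulting coordinates the \emph{frame of $g$}.

\begin{thm}[{\cite[Theorems A and B]{BGLPW}}]\label{t.BGLPW}
Let $k<p<q$.
\begin{enumerate}
\item If $(z_1,z_2,z_3,z_4)$ is positive, then, for the pairing induced on $\wedge^kV$,
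\[
\frac{\la z_1^k,z_3^k\ra\la z_2^k,z_4^k\ra}{\la z_2^k,z_3^k\ra\la z_1^k,z_4^k\ra}>1 .
\]
\item If $g,h\in\SO_0(p,q)$ are proximal and $(g_+,h_-,g_-,h_+,hg_+,gh_+)$ is positive, then $e^{-2(\ell_1+\dots+\ell_k)(h)}+e^{-\alpha_k(g)}<1$.
\end{enumerate}
\end{thm}

\subsection{The positive cone}
Let $\cK$ be the cone of vectors with $u_k\ge0$ for $k\ne0$ and $u_0\in\cK_0$. We write $u\le u'$ if $u'-u\in\cK$. The dual cone of $\cK$ is $\sigma\cK$. Define quadratic forms by
\[
\delta_0=0,\qquad \delta_r(u)+\delta_{r-1}(u)=u_ru_{-r}\quad(1\le r<p).
\]
Up to sign, $\delta_r$ is the part of $Q$ coming from $V_{\pm1},\dots,V_{\pm r}$. These forms also occur in the mirror symmetry of quadrics \cite{PRW}.

\begin{lem}\label{l.cone}\
\begin{enumerate}
\item For $z\in\ov D$, the line $z^1$ has a generator $u\in\cK$ with $\delta_r(u)\ge0$ for all $r$. These generators span the convex cone $\cK$, and $u$ is interior to $\cK$ if $z\in D$.
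\item Let $\varphi,\varphi'$ be nonzero functionals, nonnegative on $\cK$ and each supported on one block, the block of $\varphi$ being the higher. Then $\varphi(u)/\varphi'(u)$ is a nondecreasing function of $z\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The generator $E_k$ preserves $\cK$. It changes only the form $\delta_k$, and does not decrease it on $\cK$. This gives the first assertion. Starting from $e_{-1}$, applying generators with $v$ isotropic, and letting the parameters tend to infinity, we reach every extreme ray of $\cK$. A flag of $D$ is transverse to all of $\ov{D^\vee}$, so its generator pairs positively with every extreme ray of $\sigma\cK$.

(2) The function $z=\gamma\sX\mapsto u_{-2}/u_{-1}$ is additive in $\gamma\in U$ and nonnegative on $U^{\ge0}$. So the claim holds for the pair $(u_{-2},u_{-1})$; if $p=2$, read $B_0(v,u_0)$ for $u_{-2}$. The set of pairs for which the ratio is nondecreasing is stable under rescaling, limits, and composition with $U_-^{\ge0}$. Composing with $\tau E_2(s)\tau$, then with $\tau E_1(s)\tau$, and letting $s\to\infty$ each time, gives $(u_{-3},u_{-1})$ and then $(u_{-3},u_{-2})$. Continuing in this way we reach $(B_0(v,u_0),u_{1-p})$ for every isotropic $v\in\cK_0$. Applying $\tau$ gives the other pairs of consecutive blocks, and the general case follows by taking products.
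\end{proof}

\subsection{Projections}\label{s.proj}
We need two families of projections. In each, $\pi_\sZ$ is defined on flags transverse to $\sZ$, and $\pi_\sX$ on flags transverse to $\sX$.

(a) Let $p\ge3$ and $V'=\la e_1,e_{-1}\ra^\perp$. We let $\pi_\sZ(z)^k$ be the image of $z^{k+1}\cap e_1^\perp$ in $e_1^\perp/e_1\simeq V'$. For a flag $\phi$ of $V'$ we set $\iota_\sZ(\phi)^{k+1}=\R e_1\oplus\phi^k$. The maps $\pi_\sX,\iota_\sX$ are defined likewise with $e_{-1}$.

(b) Let $2\le m\le p$, and let $e_{\pm p}\in\cK_0$ be independent isotropic vectors. Put $W=\la e_1,\dots,e_m\ra$ and $W^*=\la e_{-1},\dots,e_{-m}\ra$, and let $P_W$ be the projection to $W$ along $(W^*)^\perp$. For $l<m$ set
\[
\pi_\sZ(z)^{m-l}=W\cap(z^l)^\perp,\qquad \pi_\sX(z)^l=P_W(z^l).
\]
For a complete flag $\phi$ of $W$, we obtain $\iota_\sZ(\phi)$ by replacing $\sZ^l$ with $\phi^l$, and $\iota_\sX(\phi)$ by replacing $\sX^l$ with $W^*\cap(\phi^{m-l})^\perp$, for all $l<m$.

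In both cases $\sX',\sZ',D'$ denote the standard flags and diamond of the target. In case (b), $D'$ is the set of totally positive flags.

\begin{lem}\label{l.proj}
Both projections map $D$ to $D'$ and $D^\vee$ to $D'^\vee$, and preserve the order. Suppose that $z_1,z_2$ are the extremities of a diamond $\mathcal D\ni\sZ$, and that $\pi_\sZ z_1,\pi_\sZ z_2$ are the extremities of a diamond $\mathcal D'\ni\sZ'$. Then $\iota_\sZ(\mathcal D')\subset\mathcal D$. The same holds with $\sX$ in place of $\sZ$.
\end{lem}

\begin{proof}
The action of $U$ on $e_1^\perp/e_1$, or on $W$, defines a surjective homomorphism $u\mapsto\bar u$ onto the unipotent group of the target, and $\pi_\sZ(u\sX)=\bar u\sX'$. This homomorphism is open and sends the generators of $U^{\ge0}$ to nonnegative elements. Hence it sends $U^{>0}$ to positive elements. For $\pi_\sX$ use $U_-$. Finally $\iota_\sZ(\phi)$ is transverse to $z$ if and only if $\phi$ is transverse to $\pi_\sZ(z)$. So $\iota_\sZ(\mathcal D')$ is a connected set of flags transverse to $z_1$ and $z_2$, and it contains $\sZ$.
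\end{proof}

\section{Crossing pairs}

The induction leaves the class of surface group representations. We therefore isolate the property of a linked pair that it preserves. Until Section~\ref{s.opt} we assume $p<q$.

\begin{defn}\label{d.cross}
A pair $(g,h)$ is \emph{crossing} if, after a conjugation, $g\in G^{>0}$, the element $h\in L$ is proximal with $h_+=\sZ$ and $h_-=\sX$, and there are flags $\sa_1,\sa_2\in D$ and $\sbb_1,\sbb_2\in D^\vee$ such that
\begin{enumerate}
\item $(\sZ,h\sa_2,\sa_1,\sa_2,\sX,\sbb_2,\sbb_1,h\sbb_2)$ is positive;
\item $g\,\ov{\cB^\vee}\subset\cA$ and $g^{-1}\ov{\cA^\vee}\subset\cB$, where $\cA\subset D$ and $\cB\subset D^\vee$ are the diamonds with extremities $\sa_1,\sa_2$ and $\sbb_1,\sbb_2$.
\end{enumerate}
\end{defn}

If $(g,h)$ is crossing, so is $(g^\flat,h)$, where $g^\flat=\sigma g^{-1}\sigma$.

\begin{lem}\label{l.start}
Let $\rho:\G\to\PO(p,q)$ be $\T$-positive, with $p\le q$, and let $g,h$ be linked. There is a crossing pair in $\SO_0(p,q+1)$ with the same values of $\ell_1,\dots,\ell_p$ as $(\rho(g),\rho(h))$.
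\end{lem}

\begin{proof}
Fix a hyperbolic structure. The elements $g,h$ have crossing axes and generate a discrete group without torsion or parabolics. So they form a basis of the fundamental group of a one-holed torus with geodesic boundary (see \cite{Gol}). Cutting this torus along two arcs gives four disjoint closed ping-pong intervals in $\partial_\infty\G$. Enlarge slightly those around $g_+$ and $g_-$, and let $\sa_i$ and $\sbb_i$ be the images of their endpoints under the boundary map. Normalize the images of $h_+,h_-$ to be $\sZ,\sX$, and that of $g_+$ to lie in $D$. Then (1) and (2) hold.

The quadruple $(\sZ,\rho(g)\sZ,\rho(g)\sX,\sX)$ is positive, and $\rho(g)D\subset D$. Hence $\rho(g)=u_-ul$ with $u_-\in U_-^{>0}$ and $u\in U^{>0}$, where $l$ fixes $\sX,\sZ$ and preserves $D$. Choose the lifts of $l$ and $\rho(h)$ that preserve $\cK$. The embedding $\gamma\mapsto\gamma\oplus\det\gamma$ of $\OO(p,q)$ in $\OO(p,q+1)$ sends both lifts into $L$, and preserves positivity and the $\ell_k$.
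\end{proof}

\begin{lem}\label{l.order}
If $(g,h)$ is crossing, then $(g_-,hg_-,h_+,hg_+,ghg_-,gh_+,g_+,h_-)$ is positive.
\end{lem}

\begin{proof}
By (2), $g_+\in\cA$ and $g_-\in\cB$. By (1), the tuple $(g_-,hg_-,h_+,hg_+,z,h_-)$ is positive for every $z\in\cA$. This applies to $z=g_+$, and also to $z=ghg_-$, because $hg_-\in\cB^\vee$. Since $g$ preserves $D_g$ and its order, $ghg_-<gh_+<g_+$ in $D_g$. The claim follows by transitivity.
\end{proof}

Let $p\ge3$. For $g=u_-lu\in G^{>0}$ we define its \emph{reduction} $g'=\bar u_-\,l|_{V'}\,\bar u$, with the notation of Section~\ref{s.proj}(a). For $h\in L$ we set $h'=h|_{V'}$.

\begin{lem}\label{l.red}
If $(g,h)$ is crossing, so is $(g',h')$, and $\ell_k(h')=\ell_{k+1}(h)$.
\end{lem}

\begin{proof}
The element $g'$ lies in the positive semigroup of $V'$. Set $\sa_i'=\pi_\sX\sa_i$ and $\sbb_i'=\pi_\sZ\sbb_i$. The projections commute with $h$, so Lemma~\ref{l.proj} gives (1). It also gives
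\[
\iota_\sZ\bigl(\ov{\cB'^\vee}\bigr)\subset\ov{\cB^\vee},\quad \pi_\sX(\cA)\subset\cA',\quad
\iota_\sX\bigl(\ov{\cA'^\vee}\bigr)\subset\ov{\cA^\vee},\quad \pi_\sZ(\cB)\subset\cB'.
\]
On flags we have $g'=\pi_\sX\circ g\circ\iota_\sZ$ and $g'^{-1}=\pi_\sZ\circ g^{-1}\circ\iota_\sX$, which proves (2).
\end{proof}

\section{Step 1: interlacing}

The goal of this section is to compare the eigenvalues of $g$ with those of its two reductions $g'$ and $g''=(g^\flat)'$. All error terms depend only on $p$ and $q$.

\begin{prop}\label{p.inter}
Let $p\ge3$, $g\in G^{>0}$, $1\le a<p$ and $1<b\le p$. Then
\begin{align}
\max\{\ell_a(g'),\ell_a(g'')\}&\le\ell_a(g)+O(1),\label{e.up}\\
\max\{\ell_{b-1}(g'),\ell_{b-1}(g'')\}&\ge\ell_b(g)-O(1).\label{e.low}
\end{align}
\end{prop}

We interpolate between $g$ and its reductions. Let $d_t$ act by $t^{\pm1}$ on $e_{\pm1}$ and trivially on $V'$, and put $g_t=d_tg$. For $t=e^s$ we have $g_t\in G^{>0}$, and we write $\ell_k(s)=\ell_k(g_t)$ and $\Omega_k=\ell_1+\dots+\ell_k$.

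\begin{lem}\label{l.speed}
We have $\sum_{k<p}|d\ell_k/ds|\le1$.
\end{lem}

\begin{proof}
Let $\Pi_k$ be the projections onto the blocks of the frame of $g_t$, and set $m_k=\la e_{-1},\Pi_ke_1\ra$. In that frame, $e_1$ and $e_{-1}$ span the lines of flags in $D$ and $D^\vee$. By Lemma~\ref{l.cone}(1) all the $m_k$ have the same sign, and their sum is $1$. The infinitesimal generator of $d_t$ is $v\mapsto\la e_{-1},v\ra e_1-\la e_1,v\ra e_{-1}$. First order perturbation of a simple eigenvalue gives $d\ell_k/ds=m_k-m_{-k}$.
\end{proof}

Expanding in principal minors, we have
\[
c_j(t):=\tr\wedge^jg_t=c_{j,1}t+c_{j,0}+c_{j,-1}t^{-1}.
\]
Only the minors containing the index $1$ and not $-1$ contribute to $c_{j,1}$. Taking Schur complements gives $c_{j,1}=g_{11}\tr\wedge^{j-1}g'$, where $g_{11}>0$. Since $g_t^{-1}$ is conjugate to $d_{1/t}g^\flat$, we also have $c_{j,-1}=g^\flat_{11}\tr\wedge^{j-1}g''$. For $0\le k\le p$ define
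\[
\bar\Omega_k(s)=\max\{\log|c_{j,i}|+is:\ j\le k,\ |i|\le1\},\qquad \bar\ell_k=\bar\Omega_k-\bar\Omega_{k-1}\ge0 .
\]
The function $\bar\Omega_k$ is convex and piecewise affine, with slope $n_k(s)\in\{-1,0,1\}$. We call \emph{breakpoints} the boundedly many points where two of the affine functions above cross.

The $p$ largest eigenvalues of $g_t$ are positive, and the others have modulus at most $1$. Write $\det(1+wg_t)$ as the product of the two corresponding factors. The second factor and its inverse have bounded Taylor coefficients up to order $p$, so
\[
\Omega_k=\log\max_{j\le k}|c_j|+O(1).
\]
Thus $\Omega_k\le\bar\Omega_k+O(1)$ everywhere, and $\Omega_k=\bar\Omega_k+O(1)$ at distance at least $2$ from the breakpoints. Every point is within a bounded distance of such a point. Using Lemma~\ref{l.speed} for the first assertion, we get for all $s$
\begin{equation}\label{e.approx}
\Omega_k=\bar\Omega_k+O(1)\quad\text{and}\quad\bar\ell_{k+1}\le\bar\ell_k+O(1)\qquad(1\le k<p).
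\end{equation}
Applying the same estimate to $g'$ and $g''$, we find
\begin{equation}\label{e.ends}
\bar\ell_{k+1}(+\infty)=\ell_k(g')+O(1),\qquad\bar\ell_{k+1}(-\infty)=\ell_k(g'')+O(1).
\end{equation}

\begin{lem}\label{l.slope}
There is $C_1=C_1(p,q)$ such that, on every interval of length at least $C_1$ without breakpoints, $n_k>n_{k-1}$ implies $n_k=1$.
\end{lem}

\begin{proof}
We must exclude $(n_{k-1},n_k)=(-1,0)$. For $k<p$, Lemma~\ref{l.speed} and \eqref{e.approx} give $|n_{k-1}|+|n_k-n_{k-1}|\le1$ if $C_1$ is large.

Let $k=p$, and evaluate at the midpoint $s=\log t$. There $\bar\ell_p\ge C_1/2$, and $\bar\Omega_p=\log|c_{p,0}|$. Put $R=e^{\bar\ell_p/2}$. For $j<p$, \eqref{e.approx} gives $|c_j(\pm t)|=O(|c_{p,0}|R^{2(j-p)})$. For $j>p$ we have $|c_j|=O(e^{\Omega_p})$ for all positive values of the parameter. This bounds each monomial of $c_j$, so $|c_j(\pm t)|=O(|c_{p,0}|)$. Hence, for large $C_1$, the term $c_{p,0}w^p$ dominates $\det(1+wg_{\pm t})$ on the circle $|w|=1/R$.

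By Rouch\'e's theorem, each of $g_t$ and $g_{-t}$ has exactly $p$ eigenvalues of modulus greater than $R$. Evaluating at $w=1/R$ shows that in both cases their product has the sign of $c_{p,0}$. These eigenvalues belong to an invariant isotropic $p$-plane. The semidefinite $p$-planes of the same sign as $(-1)^{p-1}Q$ form a ball, and $\OO(p,q)$ acts on their orientations through a character. So this character takes the same value on $g_t$ and on $g_{-t}=d_{-1}g_t$. But $d_{-1}$ reverses the orientation of $\la e_1,\dots,e_p\ra$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.inter}]
The intervals between breakpoints that are shorter than $C_1$ have bounded total length. So $\bar\ell_k$ increases by at most $O(1)$ on any interval where $n_k<1$.

Let $s_0\ge0$ be the first time from which $n_a=1$. On $[s_0,\infty)$ we have $n_{a+1}\le n_a$, so
\[
\bar\ell_{a+1}(+\infty)\le\bar\ell_{a+1}(s_0)\le\bar\ell_a(s_0)+O(1)\le\bar\ell_a(0)+O(1).
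\]
With \eqref{e.approx} and \eqref{e.ends} this proves \eqref{e.up} for $g'$. Replacing $g$ by $g^\flat$ proves it for $g''$.

If $n_b=1$ on $(0,\infty)$, then $\bar\ell_b(+\infty)\ge\bar\ell_b(0)$. Otherwise $n_b<1$ on $(-\infty,0)$, and $\bar\ell_b(-\infty)\ge\bar\ell_b(0)-O(1)$. Since $\ell_b(g)\le\bar\ell_b(0)+O(1)$, this proves \eqref{e.low}.
\end{proof}

\section{Step 2: roots of first index one}

We now prove the case to which Step 1 reduces the theorem.

\begin{prop}\label{p.base}
Let $(\beta,\beta')$ be admissible, with $\beta'$ of first index $1$. There is $C$ such that $\beta(g)\ge\log(1/\beta'(h))-C$ for every crossing pair $(g,h)$.
\end{prop}

Suppose not. Then there is a sequence of crossing pairs such that
\begin{equation}\label{e.absurd}
\e\, e^{\beta(g)}\to0,\qquad\text{where }\e=\beta'(h).
\end{equation}
We omit the index of the sequence, and pass to subsequences freely.

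If $\ell_1(h)=O(\e)$, then Lemma~\ref{l.order} and Theorem~\ref{t.BGLPW}(2) give $e^{-\alpha_k(g)}=O(\e)$ for all $k<p$. Admissibility excludes $\beta=\ell_p$, so $\beta\ge\alpha_k$ for some $k<p$. This contradicts \eqref{e.absurd}. Hence $\beta'$ is a difference root and, setting $\ell_{p+1}=0$, there is $m$ with
\begin{equation}\label{e.m}
\rk\beta'+1\le m\le p,\qquad(\ell_1-\ell_m)(h)=O(\e),\qquad\eta:=(\ell_m-\ell_{m+1})(h)\gg\e .
\end{equation}
We will construct $m$ almost invariant states for $h$, and then show that there is no room for so many.

\subsection{Almost invariant states}
Let $\mu_1>\dots>\mu_m>0$ be the top eigenvalues of $h$, and let $W$ be the sum of their eigenlines. We use the projections of Section~\ref{s.proj}(b), where for $m=p$ we take $e_{\pm p}$ to be eigenvectors of $h$. Choose integers $N\to\infty$ with $N\eta\to\infty$ and $N\e\to0$. The next lemma says that the two projections almost agree.

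\begin{lem}\label{l.compare}
Eventually $(\sZ',h^N\pi_\sX z,\pi_\sZ z,\sX')$ is positive for $z=g_\pm$.
\end{lem}

\begin{proof}
Real powers of $h$ are defined on $W$. The flags $h^s\pi_\sX z$ and $\pi_\sZ z$ lie both in $D'$ or both in $D'^\vee$, and $h^s\pi_\sX z\to\sZ'$ as $s\to\infty$. So the quadruple is positive for large $s$, and it suffices to show that the two flags are transverse for all real $s\ge N$. That is, for $l<m$ we must show that $f(s)\neq0$, where
\[
f(s)=\frac{\la z^l,h^sP_Wz^l\ra}{(\mu_1\cdots\mu_l)^s},\qquad\psi(n)=\frac{\la z^l,h^nz^l\ra}{(\mu_1\cdots\mu_l)^n}
\]
and $z^l$ stands for a fixed generator of $\wedge^lz^l$. For integers $n\ge1$ the quadruple $(\sX,z,h^nz,h^{n+1}z)$ is positive, so Theorem~\ref{t.BGLPW}(1) gives $\psi(n+1)/\psi(n)>1$.

Choose integers $T\ge1$ with $T\eta\to\infty$ and $T/N\to0$, and let $S$ be the backward shift by $T$. The sequence $\psi-f$ is annihilated by $\Lambda=\prod(1-\vartheta^TS)$. Here $\vartheta$ runs over the eigenvalues of $\wedge^lh/(\mu_1\cdots\mu_l)$ complementary to $\wedge^lW$. These have modulus at most $e^{-\eta}$, so the coefficients of $\Lambda-1$ tend to $0$.

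Suppose that $f(s)=0$ with $s\ge N$. Put $n=\lfloor s\rfloor$ and $F(t)=f(n+Tt)/\psi(n)$, so that $S$ acts on $F$ as the shift by $1$. For each fixed integer $i\ge0$, the monotonicity of $|\psi|$ gives
\[
(\Lambda F)(-i)=\psi(n-iT)/\psi(n)+o(1),\qquad 0<\psi(n-iT)/\psi(n)\le1 .
\]
The function $F$ solves a linear differential equation of fixed order $d$, whose characteristic roots are $O(T\e)$ and so tend to $0$. Its space of solutions converges to the polynomials of degree less than $d$. On this space $\Lambda$ tends to the identity, and the values at $0,-1,\dots,1-d$ are uniform coordinates. Therefore $F$ subconverges, locally uniformly, to a polynomial that equals $1$ at $0$ and is bounded on the negative integers. This polynomial is the constant $1$. But $F$ vanishes at $(s-n)/T\in[0,1]$, a contradiction.
\end{proof}

From now on blocks, coordinates and cones refer to the frame of $g$, and $\lambda_k$ is the eigenvalue of $g$ on $V_k$ for $k\neq0$. By Lemma~\ref{l.order}, $h\ov D\subset D$. So $M=h/\mu_1$ preserves $\cK$, and fixes a vector $x$ in the interior of $\cK$. We identify vectors with functionals by means of $\la\cdot,\cdot\ra$.

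\begin{lem}\label{l.states}
There are $\bu_1,\dots,\bu_m\in W$ and $\by_1,\dots,\by_m\in W^*$ such that
\begin{enumerate}
\item $\sum\bu_l=x$ and $\by_l(x)=1$, while $\by_l(\bu_l)\to1$ and $\by_l(\bu_{l'})\to0$ for $l\neq l'$;
\item every nonnegative combination of the $\bu_l$, or of the $\sigma\by_l$, is isotropic, lies in $\cK$, and satisfies $\delta_r\ge0$ for all $r$;
\item $\by_l\circ M=\sum_{l'}H_{ll'}\by_{l'}$, with $H=\mathrm{Id}+O(\e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the diamond of flags of $W$ with extremities $\pi_\sX g_\pm$ that contains the attracting flag $\sZ'$ of $h|_W$. It is the set of totally positive flags for some basis $\bv_1,\dots,\bv_m$, which we scale so that $\sum\bv_l=x$. Let $\by_l\in W^*$ be the dual basis. The lines of the flags in $\Delta$ are exactly those spanned by positive combinations of the $\bv_l$. The hyperplanes of the flags in $\Delta^\vee$ are exactly the kernels of the positive combinations of the $\by_l$.

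By Lemma~\ref{l.proj}, $h\Delta\subset\Delta$. So the matrix $H$ of $M|_W$ in the basis $(\bv_l)$ is nonnegative. Its rows sum to $1$, and its trace is $m-O(\e)$ by \eqref{e.m}. This proves (3). Put $\bu_l=M^N\bv_l$. Then (1) holds because $H^N\to\mathrm{Id}$.

By Lemma~\ref{l.compare}, $h^N\Delta$ lies in the diamond with extremities $\pi_\sZ g_\pm$ that contains $\sZ'$. Lemma~\ref{l.proj} now shows that $\iota_\sZ(h^N\Delta)\subset D_g$ and $\iota_\sX(\Delta^\vee)\subset D_g^\vee$. So (2) follows from Lemma~\ref{l.cone}(1).
\end{proof}

For each $l$, the numbers $\by_l(P_kx)$ form a probability distribution on the blocks. We may assume that they converge, and we say that the \emph{state} $l$ \emph{charges} $V_k$ if the limit is positive. Since $0\le\bu_{l'}\le x$, Lemma~\ref{l.states}(1) gives
\begin{equation}\label{e.mass}
\by_l(P_k\bu_l)=\by_l(P_kx)+o(1),\qquad\by_l(P_k\bu_{l'})=o(1)\quad(l'\ne l).
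\end{equation}

\subsection{Counting states}
The first bound comes from the signature.

\begin{lem}\label{l.sign}
Let $1\le r<p$, and consider the states that charge neither $V_r$ nor $V_{-r}$. At most $r-1$ of them charge a block $V_k$ with $0<|k|<r$. At most $p-r$ of them charge a block $V_k$ with $k=0$ or $|k|>r$.
\end{lem}

\begin{proof}
Let $E$ be the sum of the blocks in either family, and $P$ the projection onto it. The Witt index of $E$ is $r-1$, respectively $p-r$. Let $I$ be the set of states being counted. If $u$ is isotropic with all $\delta_j(u)\ge0$, then $|Q(Pu)|$ equals $\delta_{r-1}(u)$ or $\delta_r(u)$, so it is at most $u_ru_{-r}$.

Put $\kappa=x_rx_{-r}$. If $u$ is a sum of distinct $\bu_l$, then $|Q(Pu)|\le\kappa$. If $y$ is a sum of distinct $\by_l$ with $l\in I$, then
\[
\kappa\,|Q(Py)|\le y(P_rx)\,y(P_{-r}x)\to0 .
\]
By polarization, $\la P\bu_l,P\bu_{l'}\ra=O(\kappa)$ and $\la P\by_l,P\by_{l'}\ra=o(1/\kappa)$ for $l,l'\in I$. Multiply the $\bu_l$ by a suitable common factor and the $\by_l$ by its inverse, so that both families of products tend to $0$. By \eqref{e.mass}, the Gram matrix of the vectors $P\bu_l,P\by_l$ $(l\in I)$ then tends to $\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$, with $A$ positive diagonal. So $E$ contains a subspace of signature $(|I|,|I|)$.
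\end{proof}

The second bound comes from the position of the cone $h\cK$. Let $z\in\cK$ span the line of $hg_-$. By Lemma~\ref{l.order}, the diamond $hD$ lies between $hg_-$ and $ghg_-$. So for $\varphi,\varphi'$ as in Lemma~\ref{l.cone}(2) we have
\begin{equation}\label{e.between}
\frac{\varphi(z)}{\varphi'(z)}\le\frac{\varphi(u)}{\varphi'(u)}\le\frac{\varphi(gz)}{\varphi'(gz)}\qquad\text{for all }u\in h\cK\setminus\{0\}.
\end{equation}

\begin{lem}\label{l.split}
Let $y=\by_l-y'$, where $y'$ is the average of some of the $\by_{l'}$ with $l'\ne l$. There are functionals $y^\pm\ge0$ and vectors $u,u'\in h\cK$ with
\[
u+u'=x,\qquad y^+(u')+y^-(u)=O(\e),
\]
and such that $y^+(P_kx)\ge\by_l(P_kx)-o(1)$ and $y^-(P_kx)\ge y'(P_kx)-o(1)$ for every $k$.
\end{lem}

\begin{proof}
In each block, linear programming duality gives a decomposition $y=y^+-y^-$ with $y^\pm\ge0$ and
\[
y^+(P_kx)=\max\{y(w):0\le w\le P_kx\}.
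\]
Testing on $w=P_k\bu_l$ and using \eqref{e.mass} gives the two lower bounds. Let $w$ be the sum of the maximizers, and put $u=Mw$ and $u'=M(x-w)$. Then $y^+(u')+y^-(u)=y^+(x)-y(u)=y(w)-y(Mw)$. This is $O(\e)$ by Lemma~\ref{l.states}(3).
\end{proof}

\begin{lem}\label{l.one}
Let $k,k'\neq0$, with $V_k$ not lower than $V_{k'}$. If $\e^2\lambda_k/\lambda_{k'}\to0$, then at most one state charges the blocks from $V_k$ to $V_{k'}$.
\end{lem}

\begin{proof}
Suppose that $l$ and $l'$ both do, and apply Lemma~\ref{l.split} to $\by_l-\by_{l'}$. Let $\varphi,\varphi'$ be the restrictions of $y^+,y^-$ to these blocks. Then $\varphi(u')$ and $\varphi'(u)$ are $O(\e)$, while $\varphi(u)$ and $\varphi'(u')$ are bounded below.

Now rescale $u$, $u'$, $z$ and $\tilde z\in\R gz$ so that their $k'$-th coordinates equal $1$. By \eqref{e.between},
\[
\frac{\varphi(u)}{\varphi(u')}\le\frac{\varphi(u)}{\varphi(z)}\le\frac{u_k}{z_k},\qquad
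\frac{\varphi'(u')}{\varphi'(u)}\le\frac{\varphi'(\tilde z)}{\varphi'(u)}\le\frac{\tilde z_k}{u_k}.
\]
The product of the left hand sides is unchanged by the rescaling, so it is at least a constant times $\e^{-2}$. The product of the right hand sides is $\lambda_k/\lambda_{k'}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.base}]
By admissibility and \eqref{e.m}, $m\ge p+2-\rk\beta$. We obtain a contradiction by showing that $m\le p+1-\rk\beta$.

\emph{Case 1: $\beta$ is a sum root of first index $a$.} Then $a<p$, and $\e^2\lambda_a/\lambda_{-a}\to0$ by \eqref{e.absurd}. At most one state charges the blocks from $V_a$ to $V_{-a}$. By Lemma~\ref{l.sign} there are at most $a-1$ others. So $m\le a=p+1-\rk\beta$.

\emph{Case 2: $\beta=\ell_a-\ell_b$ with $b<p$.} At most one state charges $V_a,\dots,V_b$, and at most one charges $V_{-b},\dots,V_{-a}$. By Lemma~\ref{l.sign}, applied with $r=a$ and $r=b$, there are at most $(a-1)+(p-b)$ others. So $m\le p+1-(b-a)$.

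\emph{Case 3: $\beta=\ell_a-\ell_p$.} We must show that $m\le a+1$. If $\ell_p(g)$ is bounded, the argument of Case 1 applies. So assume that $\ell_p(g)\ge1$. Write $u_0=(u_p,u^\perp,u_{-p})$, so that $Q_0(u_0)=u_pu_{-p}-|u^\perp|^2$ and $g$ acts by $\lambda_p=e^{\ell_p(g)}$, an isometry, and $\lambda_p^{-1}$.

For $u\in h\cK\setminus\{0\}$, \eqref{e.between} gives
\[
\frac{gz_0}{\lambda_{p-1}z_{p-1}}\le\frac{u_0}{u_{p-1}}\le\frac{z_0}{z_{p-1}}.
\]
Hence $\lambda_{p-1}u_0-gu_0\in\cK_0$. As $Q_0$ is nonnegative on this vector,
\[
(\lambda_{p-1}+\lambda_{p-1}^{-1})Q_0(u_0)\ge2B_0(u_0,gu_0)\ge(\lambda_p+\lambda_p^{-1}-2)u_pu_{-p}+2Q_0(u_0).
\]
Since $\ell_p(g)\ge1$ and $\alpha_{p-1}\le\beta$, this yields
\begin{equation}\label{e.axis}
Q_0(u_0)\ge(1-e^{-1})^2e^{-\beta(g)}u_pu_{-p}\qquad(u\in h\cK).
\end{equation}

The count of Case 2, with $b=p-1$, gives $m\le a+2$. If equality holds, there are three distinct states $l_+,l_0,l_-$ that charge $V_k,V_0,V_{-k'}$, for some $a\le k,k'<p$. Apply Lemma~\ref{l.split} to $\by_{l_0}-\frac12(\by_{l_+}+\by_{l_-})$. From $y^-(u)=O(\e)$ we get $u_k=O(\e)x_k$ and $u_{-k'}=O(\e)x_{-k'}$. By \eqref{e.between}, each of the ratios $u_k/u_p$ and $u_{-p}/u_{-k'}$ varies on $h\cK$ by a factor at most $e^{\beta(g)}$. So \eqref{e.absurd} gives $u_{\pm p}=o(x_{\pm p})$, and therefore $u'_{\pm p}\sim x_{\pm p}$.

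On the other hand, $y^+(u')=O(\e)$ and $y^+(P_0x)$ is bounded below. Now $Q_0(u_0')/Q_0(x_0)$ is the product of the minimum and the maximum of $\varphi(u'_0)/\varphi(x_0)$, over the nonzero functionals $\varphi\ge0$ on $V_0$. The minimum is $O(\e)$ and the maximum is at most $1$. Hence $Q_0(u_0')=O(\e)\,x_px_{-p}$. Together with \eqref{e.axis} for $u'$, this contradicts \eqref{e.absurd}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.A}}
By Lemma~\ref{l.start} it is enough to prove the inequality for crossing pairs. Since $\ell_a+\ell_b\ge\ell_a$, we may assume that any sum root involved has the form $\ell_a$. We use induction on the first index $j$ of $\beta'$. The case $j=1$ is Proposition~\ref{p.base}.

Let $j\ge2$. Admissibility forces $p\ge3$ and $\rk\beta\ge2$, and $\rk\beta\ge3$ if $\beta$ is a sum root. Define roots of $\SO(p-1,q-1)$ as follows. Let $\tilde\beta'$ be obtained from $\beta'$ by lowering all indices by one. Let $\tilde\beta=\ell_a$ if $\beta=\ell_a$, and $\tilde\beta=\ell_a-\ell_{b-1}$ if $\beta=\ell_a-\ell_b$. Then $\rk\tilde\beta'=\rk\beta'$ and $\rk\tilde\beta=\rk\beta-1$, so the new pair is admissible.

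By Lemma~\ref{l.red}, both $(g',h')$ and $(g'',h')$ are crossing, and $\tilde\beta'(h')=\beta'(h)$. By Proposition~\ref{p.inter}, one of $\tilde\beta(g')$ and $\tilde\beta(g'')$ is at most $\beta(g)+O(1)$. The inductive hypothesis concludes the proof.\qed

\section{Optimality}\label{s.opt}

We construct the examples of Theorem~\ref{t.B} in the split subgroup $\SO_0(p,p)$. Its simple roots are $\xi_1-\xi_2,\dots,\xi_{p-1}-\xi_p,\xi_{p-1}+\xi_p$. For $\xi\in\R^p$, the numbers $\ell_k(\exp\xi)$ are the $|\xi_k|$ in decreasing order.

\begin{prop}\label{p.ex}
There are a linked pair $g,h\in\G$ and constants $C_0,\e_0>0$ with the following property. Let $J$ be a nonempty set of simple roots, let $0<\e<\e_0$, and let $\xi\in\R^p$ satisfy $\alpha(\xi)\ge2\log(1/\e)+C_0$ for all $\alpha\in J$. Then there are $\T$-positive representations $\rho:\G\to\PO(p,q)$ such that the $\ell_k(\rho(g))$ are arbitrarily close to the $\ell_k(\exp\xi)$, and $\rho(h)$ has the same $\ell_k$ as $\exp\zeta$, where $\alpha(\zeta)=\e$ for $\alpha\in J$ and $\alpha(\zeta)>1$ for the other simple roots.
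\end{prop}

\begin{proof}
\emph{The Levi factor.} Let $L_J$ be the Levi subgroup with simple roots $J$. Its flag manifold is $L_J\sZ$, with standard flags $\sZ$ and $\sX_J$. The orbit of $\sZ$ under the principal $\mathsf{SL}(2,\R)$ of $L_J$ is a positive circle. Choose a projective coordinate on it with $\sZ=-1$ and $\sX_J=1$, and let $R$ be the quarter turn with $R\sZ=0$ and $R\sX_J=\infty$. Let $h_0$ be the diagonal element of this $\mathsf{SL}(2,\R)$ on which every $\alpha\in J$ takes the value $e^\e$, and put $A_0=R\exp(\xi/2)R^{-1}$.

In the unipotent chart of flags transverse to $R\sX_J$, divide the exponential coordinates of height $n$ by $\e^n$. Then $A_0\sZ$ and $A_0\sX_J$ lie on opposite sides of the origin $R\sZ$, at distance $O(e^{-C_0/2})$ from it. As $\e\to0$, the element $h_0$ converges to the principal unipotent element that translates the circle by $-1/2$. So for $\e_0$ small and $C_0$ large,
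\begin{equation}\label{e.levi}
(\sZ,\,h_0A_0\sX_J,\,A_0\sZ,\,R\sZ,\,A_0\sX_J,\,\sX_J)\quad\text{is positive in }L_J\sZ .
\end{equation}
As $A_0$ has positive eigenvalues, it is therefore totally positive in $L_J$. The same holds for $A_0^\flat$, which has the same form with $\xi$ replaced by $-w_J\xi$, where $w_J$ is the longest element of the Weyl group of $L_J$.

\emph{A Schottky pair.} Take $E\in G^{>0}$ close to the identity, and put $A=A_0E$, $B=EA_0$ and $g_1=AB$. The eigenvalues of $g_1$ are close to those of $\exp\xi$. Let $h_1=h_0\exp(T\zeta_0)$, where $\alpha(\zeta_0)$ is $0$ for $\alpha\in J$ and $1$ for the other simple roots.

As $T\to\infty$, the flag $h_1A\sX$ converges to $h_0A_0z$, for some totally positive flag $z$ of $L_J$. By \eqref{e.levi} we can write $h_0A_0z=v_1\sZ$ and $A_0\sZ=v_1v_2\sZ$, with $v_i\in U_-^{\ge0}$. Moreover $A\sZ=v_1v_2v_3\sZ$ with $v_3\in U_-^{>0}$. Since $v_2v_3\in U_-^{>0}$ and this semigroup is open, $(\sZ,h_1A\sX,A\sZ,A\sX,\sX)$ is positive for large $T$. The same argument applies to $B^\flat$. So the flags
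\[
\sa_1=A\sZ,\quad\sa_2=A\sX,\quad\sbb_1=B^{-1}\sZ,\quad\sbb_2=B^{-1}\sX
\]
satisfy Definition~\ref{d.cross}(1) for $h_1$. Choose $\sa_3,\sbb_3$ slightly beyond $\sa_2,\sbb_2$, towards $\sX$. Then
\[
(h_1\sa_3,\sa_1,\sa_2,\sa_3,\sbb_3,\sbb_2,\sbb_1,h_1\sbb_3)
\]
is positive, and it bounds four diamonds $\cA,\mathcal H_-,\cB,\mathcal H_+$ with $g_1\cB^\vee=\cA$ and $h_1\mathcal H_-^\vee=\mathcal H_+$.

\emph{Doubling.} Positive $8$-tuples in standard position form a connected set. Given such a tuple, each of the two pairing maps is determined, modulo the centre, up to a connected diagonal group. Hence, up to signs, $(g_1,h_1)$ is joined through such configurations $(g_t,h_t)$, $t\in[\frac12,1]$, to the image of a hyperbolic one-holed torus under the principal embedding. By ping-pong, the commutator $\gamma_t=[g_t,h_t]$ maps $\ov\cA$ into $\cA$. So $(\sa_1,\gamma_t\sa_1,\gamma_t\sa_2,\sa_2)$ stays transverse along the path, and by continuity $\gamma_t$ is conjugate into $G^{>0}$. In particular it is proximal.

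Let $\sigma_t$ be the conjugate of $\sigma$ adapted to the fixed flags of $\gamma_t$. It commutes with $\gamma_t$. So $g_t,h_t,\sigma_tg_t\sigma_t,\sigma_th_t\sigma_t$ define a path of representations of the genus two surface group, which starts at the double of the hyperbolic torus. Positive representations into $\PO(p,q)$ form connected components of the representation variety \cite[Section 6 and Appendix A]{BP}, so the endpoint is $\T$-positive. For higher genus, restrict to a cyclic cover to which the torus lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
(1) If one of the roots is $\ell_p$, use the principal embedding, on which $\ell_p$ vanishes, and pinch the other curve. Otherwise, since $\ell_a+\ell_b\le2\ell_a$, we may assume that any sum root involved is $\ell_a$ with $a<p$. Put $r=\rk\beta$ and $r'=\rk\beta'$, and let $j$ be the first index of $\beta'$. Let $J$ consist of the $r'$ consecutive simple roots starting with the $j$-th. In Proposition~\ref{p.ex} we then have $\beta'(\rho(h))=O(\e)$.

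It remains to find $\xi$ with $\beta(\exp\xi)=0$ and $\alpha(\xi)>0$ for all $\alpha\in J$; we then apply the proposition to large multiples of $\xi$, with $\e\to0$. Choose generic numbers $c_1\ge\dots\ge c_p\ge0$ on which $\beta$ vanishes. We let $\xi$ be a signed permutation of them.
\begin{itemize}
\item If $\beta$ is a sum root, the $c_k$ take $p-r+1$ distinct values.
\item If $\beta$ is a difference root, they take $p-r$ distinct positive values, one of which is repeated. Using it with both signs gives $p-r+1$ distinct coordinates.
\end{itemize}
If $\beta'$ is a difference root, we need $\xi_j>\dots>\xi_{j+r'}$. This is possible because $r'+1\le p-r+1$. If $\beta'$ is a sum root, we need $\xi_j>\dots>\xi_{p-1}>|\xi_p|$, that is, $r'$ distinct absolute values. This is possible because $r'\le p-r+1$ when $\beta$ is a sum root, and $r'\le p-r$ when it is a difference root.

(2) Take $J$ as above and $K=\log(1/\e)+C_0/2$. Let
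\[
(\xi_j,\dots,\xi_{j+a})=\bigl((2a-1)K,\dots,3K,K,-K\bigr),
\]
and let the other coordinates vanish. Then $\ell_a(\exp\xi)=K$, while $\beta'(\rho(h))=a\e$.
\end{proof}

\end{document}
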